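\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{sat}{Theorem}[section]
\newtheorem{lem}[sat]{Lemma}
\newtheorem{kor}[sat]{Corollary}
\newtheorem{prop}[sat]{Proposition}
\newtheorem*{defi*}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{testing}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CX}{\mathcal X}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\D}{\partial}
\newcommand{\ind}{\mathrm{ind}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The well-rounded retract and Rognes' conjecture]{The well-rounded retract and\\ Rognes' connectivity conjecture}
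\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Rognes' connectivity conjecture for $\BZ$ follows from the generation conjecture of Charlton, Radchenko and Rudenko. In fact, the latter is equivalent to a version of the former with bounds on heights.
\end{abstract}

\maketitle

\section{Introduction}

The well-rounded retract $\CX\subset\SO_n\backslash\SL_n\BR$ parametrizes those marked lattices whose shortest vectors span $\BR^n$. It is a cocompact $\SL_n\BZ$-invariant spine of dimension $\binom n2$ \cite{Ash}. Pettet and Souto \cite{PS} showed that no proper closed invariant subset of $\CX$ is contractible, by finding a top-dimensional cycle through every generic point. One would like to know how many of the high-dimensional cycles survive in a given invariant subset. The following subset is of particular interest.

\begin{defi*}
A point of $\CX$ is {\em decomposable} if there is a nontrivial splitting $\BZ^n=V_1\oplus V_2$ such that each of its shortest vectors lies in $V_1$ or in $V_2$. The remaining points form the {\em indecomposable part} $\CX^\ind$ of $\CX$.
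\end{defi*}

For $n\ge5$ the subcomplex $\CX^\ind$ still has dimension $\binom n2$, as the lattice spanned by $\BZ^n$ and $(\frac12,\dots,\frac12)$ shows. Nevertheless, its compactly supported cohomology is expected to vanish above degree $\binom{n-1}2$. This would mean that, with any coefficients, the Steinberg homology of $\SL_n\BZ$ in degrees below $n-1$ is built from that of smaller linear groups. As we will see, this expectation is tied to a conjecture from algebraic $K$-theory. Let $\CB_n$ be the complex whose simplices are the sets of proper nonzero summands of $\BZ^n$ that are spanned by subsets of one common basis.

\begin{named}{Connectivity conjecture}[Rognes \cite{Rognes}]
The complex $\CB_n$ is $(2n-4)$-connected.
\end{named}

Rognes made this conjecture over all Euclidean domains and local rings. It holds over fields \cite{MPW} and fails over fifteen Euclidean quadratic rings \cite{BMP}. Over $\BZ$ it is known for $n\le4$; see \cite{BMP} for the state of the problem.

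A second conjecture concerns only the top homology. The {\em double building} $T^2_m$ is the subcomplex of the join of two copies of the Tits building of $\BQ^m$ formed by the pairs of flags having a common basis of $\BZ^m$. Its dimension is $2m-3$; let $\CZ(\BZ^m)$ be its reduced homology in that degree. Classes on complementary summands can be multiplied, and every basis $e_1,\dots,e_m$ determines a class $I(e_1,\dots,e_m)$ built from a root system of type $A_m$. The definitions are in Section \ref{sec:st}. We use \cite[Conjecture 3]{CRR} in the following form.

\begin{named}{Generation conjecture}[Charlton--Radchenko--Rudenko]
The group $\CZ(\BZ^m)$ is spanned by the classes $I(e_1,\dots,e_m)$ and by products of classes of smaller rank.
\end{named}

The two conjectures have so far been used as separate hypotheses; see \cite{CRR} and the introduction of \cite{BMP}. Our main result is that one of them is enough.

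\begin{sat}\label{main}
If the generation conjecture holds, with integral coefficients, in all ranks $m<n$, then $\CB_n$ is $(2n-4)$-connected.
\end{sat}

We do not prove the generation conjecture, so the connectivity conjecture for $\BZ$ remains open. What we prove unconditionally is an equivalence, of which Theorem \ref{main} is a consequence. The homology of the double buildings is the bar homology of the Steinberg algebra $\St$. A linear form $\BZ^n\to\BZ$ assigns a height to each line, and each set $S$ of lines cut out by a bound on the height, a {\em slab}, gives a subalgebra $\St^S$. We call an algebra {\em $g$-Koszul} if, in every rank $r$, its bar homology vanishes in the degrees below $\min\{r,g+1\}$.

\begin{sat}\label{equivalence}
Take coefficients in $\BZ$ or in a field. For $g\ge1$ the following are equivalent.
\begin{enumerate}
\item The generation conjecture holds in all ranks $m\le g$.
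\item For $m\le g$, the module $\CZ(\BZ^m)$ is spanned by cycles supported on unimodular systems.
\item For every $n$ and every slab $S$ in $\BZ^n$, the algebra $\St^S$ is $g$-Koszul.
\end{enumerate}
\end{sat}

The first two conditions involve finitely many ranks, while the third involves all of them. The set of all lines is a slab, and we obtain:

\begin{kor}\label{kor}
Suppose that the generation conjecture holds in ranks at most $g$. Let $n\ge2$ be arbitrary and set $c=\min\{g,n-1\}$. Then, with the same coefficients,
$$\tilde H_j(T^2_n)=0\ \hbox{ for }j\le n-3+c,\qquad H^j_c(\CX^\ind)=0\ \hbox{ for }j>\tbinom n2-c.$$
\end{kor}

For $g=1$ the hypothesis is trivial, and for $g=2$ it says that the cycles of the Farey graph are sums of triangles. These two cases amount to the generation theorem of Ash and Rudolph \cite{AR} and to the fact, due to Bykovski\u\i\ \cite{Byk,CP}, that the relations in $\St$ come from rank two. The conclusion for $g=3$ corresponds to the theorem of Miller, Patzt and Putman \cite[Theorem D]{MPP}, whose proof uses the methods of \cite{BMPSW}. By Corollary \ref{kor}, each further rank of the generation conjecture yields one further degree for all $n$ at once. Such connectivity gives integral vanishing of Steinberg homology \cite[Theorem C]{MPP}. For comparison, the recent work of Deng \cite{Deng} on the Church--Farb--Putman conjecture uses automorphic forms and concerns rational coefficients.
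\medskip

The proof starts, like those of Maazen \cite{Maazen} and Church--Putman \cite{CP}, by adding lines in order of height. When a line $L$ is added, the Euclidean algorithm lifts each vector of $\BZ^n/L$ to a vector lower than $L$. This lift is not linear, and its failure to be so is the difficulty in \cite{CP,BMPSW}. Instead of choosing a lift, we assemble all linear lifts of all summands into a commutative algebra mapping to $\St$. An argument in the spirit of Levin's theory of large homomorphisms \cite{Levin} shows that it then suffices to lift top-dimensional cycles, with no compatibility between the different lifts. A cycle supported on a unimodular system can be lifted by rounding.
\medskip

Section \ref{sec:st} introduces the Steinberg algebra and its slabs, and Section \ref{sec:wr} relates it to $\CX^\ind$. Section \ref{sec:homology} contains the homological lemma. In Section \ref{sec:proof} we deduce Theorem \ref{main} from Proposition \ref{step}, which describes the effect of adding one line and is proved in Section \ref{sec:line}. The remaining implication of Theorem \ref{equivalence} is the subject of Section \ref{sec:converse}.
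\medskip

\noindent{\bf Notation.}
\medskip

Coefficients are in a ring $k$ which is either $\BZ$ or a field. From now on a {\em lattice} is a finitely generated free abelian group, a {\em line} is a summand of rank one, and a {\em frame} is an ordered decomposition into lines. Direct sum decompositions are always over $\BZ$. We use two facts about bounded complexes of free $k$-modules without comment. If two such complexes have no homology below degrees $a$ and $b$, their tensor product has none below degree $a+b$. Moreover, the module of cycles of top degree in the tensor product is the tensor product of the modules of cycles of top degree.

\section{The Steinberg algebra}\label{sec:st}

An {\em algebra over} a lattice $V$ is a family of free $k$-modules $R(U)$, indexed by the summands of $V$, with $R(0)=k$ and with unital associative products
$$R(U)\otimes R(U')\to R(U\oplus U'),\qquad xy=(-1)^{\rk U\,\rk U'}yx.$$
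These are defined whenever the sum of $U$ and $U'$ is direct and is a summand. The {\em bar complex} $B(R;U)$ has in degree $i$ the module
$$\bigoplus_{U=U_1\oplus\dots\oplus U_i,\ U_j\neq0}R(U_1)\otimes\dots\otimes R(U_i).$$
We write its elements as words $[x_1|\dots|x_i]$. The differential multiplies adjacent letters, with the usual signs. The top degree is $\rk U$, and $\CZ(R;U)$ denotes the module of cycles of that degree. A chain of top degree is a cycle if and only if, for each $j$, it is annihilated by multiplying the letters in positions $j$ and $j+1$.

\begin{defi*}
The algebra $R$ is {\em $g$-Koszul} if $H_iB(R;U)=0$ for all summands $U$ and all $i<\min\{\rk U,g+1\}$.
\end{defi*}

If all undefined products are declared to be zero, then $\bigoplus_UR(U)$ is an ordinary graded-commutative algebra, and $B(R;U)$ is a direct summand of its ordinary bar complex. The standard properties of bar constructions \cite[Chapter X]{MacLane} are therefore available, one summand at a time. In particular, shuffling words gives chain maps
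$$B(R;U)\otimes B(R;U')\to B(R;U\oplus U').$$
This is what we mean by the product of two cycles.

For a lattice $U$ of rank $r\ge1$, the Steinberg module $\St(U)$ is the reduced homology in degree $r-2$ of the Tits building of $U\otimes\BQ$. Its elements are linear combinations of complete flags. By the Solomon--Tits theorem it is free and is spanned by the apartment classes $[v_1,\dots,v_r]$ of rational bases. Furthermore, an element of $\St(U)$ is determined by its coefficients at the flags opposite to any one complete flag. Concatenation of apartments makes $\St$ an algebra over any lattice \cite{MNP}. If $u,v$ is a basis of a lattice of rank two and $w=u\pm v$, then
\begin{equation}\label{eq:triangle}
[u][v]+[v][w]+[w][u]=0.
\end{equation}
We need the following results from \cite{MPW}; see Lemma 1.3 and Corollary 1.4 there.

\begin{sat}[Miller--Patzt--Wilson]\label{mpw}
There are isomorphisms
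$$H_iB(\St;\BZ^n)\simeq\tilde H_{n+i-3}(T^2_n).$$
If $T^2_m$ is $(2m-4)$-connected for all $m\le n$, then $\CB_n$ is $(2n-4)$-connected.\qed
\end{sat}

Accordingly we write $\CZ(U)=\CZ(\St;U)$. Since $\St(L)=k$ for a line $L$, an element of $\CZ(U)$ is a linear combination of frames of $U$. It is {\em supported} on a set of vectors if each line occurring in it is generated by one of these vectors.

Let $e_1,\dots,e_m$ be a basis of $U$ and set $e_0=0$. Let $I()$ be the empty word and define recursively
\begin{equation}\label{eq:I}
I(e_1,\dots,e_m)=\sum_{i=1}^m I(e_1,\dots,\hat e_i,\dots,e_m)\ \Big|\ \big([e_{i+1}-e_i]-[e_i-e_{i-1}]\big).
\end{equation}
Here the vertical bar appends a letter, and $[e_{m+1}-e_m]$ is read as $0$. This is the symbol of an iterated integral \cite{Goncharov,CRR}.

\begin{lem}\label{I}
The chain $I(e_1,\dots,e_m)$ belongs to $\CZ(U)$.
\end{lem}
\begin{proof}
The letters of each word are the edges of a spanning tree on $\{e_0,\dots,e_m\}$, so they form a frame. By induction, only the product of the last two letters has to be checked. Collect the terms according to the pair of points deleted in the first two steps of the recursion. If these points are not adjacent, the two possible orders cancel by skew-commutativity. Otherwise they are the middle points of four consecutive points $a,b,c,d$. Writing $[ab]$ for $[b-a]$, their contribution is
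$$([cd]-[ac])([bc]-[ab])+([bd]-[ab])([cd]-[bc]).$$
This vanishes by skew-commutativity and by \eqref{eq:triangle} for the triangles $abc$ and $bcd$. If $c=e_m$, one omits the terms containing $d$.
\end{proof}

A finite subset of $U$ spanning $U\otimes\BQ$ is a {\em unimodular system} if every rational basis contained in it is a basis of $U$. The vectors $e_i-e_j$ with $0\le j<i\le m$ form one. So does the union of unimodular systems in two complementary summands. Induction on the rank now gives the first implication of Theorem \ref{equivalence}.

\begin{lem}\label{onetwo}
In Theorem \ref{equivalence}, condition (1) implies condition (2).\qed
\end{lem}

We turn to slabs. For a line $L\subset U$, the {\em residue} $\D_L:\St(U)\to\St(U/L)$ retains the flags beginning with $L$ and reduces them modulo $L$. It annihilates $[v_1,\dots,v_r]$ unless some $v_i$ lies in $L\otimes\BQ$. In that case it gives, with sign $(-1)^{i-1}$, the apartment formed by the images of the other vectors. Thus for $x\in\St(U)$ and $y\in\St(U')$ we have
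\begin{equation}\label{eq:derivation}
\D_L(xy)=(\D_Lx)\bar y\ \hbox{ if }L\subset U,\qquad \D_L(xy)=0\ \hbox{ if }L\not\subset U\cup U',
\end{equation}
where $\bar y$ is the image of $y$ modulo $L$. It follows that for every set $S$ of lines in $V$ the modules
$$\St^S(U)=\{x\in\St(U)\mid\D_Lx=0\hbox{ for all lines }L\subset U\hbox{ not in }S\}$$
form a subalgebra of $\St$. They are free, being submodules of free modules.

\begin{defi*}
Let $F:V\to\BZ$ be linear. The {\em height} of a line $\BZ v$ is $|F(v)|$. A set $S$ of lines is a {\em slab} for $F$ if there is $N\in\{1,2,\dots,\infty\}$ such that $S$ contains all lines of height less than $N$ and none of height greater than $N$.
\end{defi*}

The lines of a slab that lie in a given summand form a slab in that summand. We write $S_0$ for the slab of lines of height $0$, and $S_1$ for the slab of lines of height at most $1$.

\begin{lem}\label{bottom}
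If $F$ does not vanish on $U$, then $\St^{S_0}(U)=0$.
\end{lem}
\begin{proof}
This is clear in rank one. In higher rank, take a complete flag containing $U\cap\ker F$. Every flag opposite to it begins with a line of positive height, so an element of $\St^{S_0}(U)$ has coefficient zero at all of them.
\end{proof}

\section{The indecomposable part of the retract}\label{sec:wr}

The purpose of this section is to translate the algebra into a statement about $\CX$.

\begin{prop}\label{retract}
If $\St$ is $g$-Koszul over $\BZ^n$, then $H^j_c(\CX^\ind)=0$ for $j>\binom n2-\min\{g,n-1\}$.
\end{prop}

We recall the cell structure of $\CX$; see \cite{Ash,AGM}. Let $M\subset U$ be the set of shortest vectors of a well-rounded quadratic form on a lattice $U$. The {\em Voronoi cone} $\sigma(M)$ is spanned by the tensors $v\otimes v$ with $v\in M$. Let $C_d(U)$ be generated by the oriented Voronoi cones of dimension $\rk U+d$. The differential is the cellular one, faces that are not well-rounded being discarded. The cells of $\CX$ are dual to these cones, so that $C_d(\BZ^n)$ is the module of compactly supported cellular cochains of $\CX$ of degree $\binom n2-d$. The complex $C(U)$ is a resolution of $\St(U)$, and the augmentation takes the cone of a basis to its apartment class.

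\begin{proof}[Proof of Proposition \ref{retract}]
Suppose that $U=U_1\oplus U_2$. Taking orthogonal sums of forms shows that the product of Voronoi cones of $U_1$ and $U_2$ is a Voronoi cone of $U$. Restricting forms shows that every $\sigma(M)$ with $M\subset U_1\cup U_2$ is such a product. Hence $C$ is a differential graded commutative algebra. The augmentation $C\to\St$ is multiplicative: it suffices to check this on cones of bases, since their classes span $\St$ \cite{AR}. It follows that the total bar complex $B(C;U)$ has the same homology as $B(\St;U)$.

The projections belonging to two splittings of $M$ commute, because $M$ spans $U\otimes\BQ$ and consists of common eigenvectors. Each cone therefore factors uniquely into indecomposable cones. Passing to a well-rounded face does not decrease the number of factors. In particular $\CX^\ind$ is a closed subcomplex, and its compactly supported cochains form the quotient $C^\ind(\BZ^n)$ of $C(\BZ^n)$ by the decomposable cones.

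We show by induction on $r=\rk U\ge1$ that $H_dC^\ind(U)=0$ whenever $d+1<\min\{r,g+1\}$. Filter $B(C;U)$ by the total number $p$ of indecomposable factors in a word. The $p$-th graded piece is a sum, over the unordered decompositions $U=U_1\oplus\dots\oplus U_p$, of the complexes
$$C^\ind(U_1)\otimes\dots\otimes C^\ind(U_p)\otimes\Pi_p.$$
Here $\Pi_p$ is the complex of ordered partitions of a set with $p$ elements. It is the reduced chain complex of a $(p-2)$-sphere, shifted so that its homology lies in degree $p$. For $p\ge2$, the induction hypothesis shows that the displayed complex has no homology below degree
$$\sum_j\min\{\rk U_j,g+1\}\ge\min\{r,g+1\}.$$
So neither $B(C;U)$ nor its subcomplex given by $p\ge2$ has homology below degree $\min\{r,g+1\}$. The same then holds for the quotient, which is $C^\ind(U)$ shifted up by one.
\end{proof}

\section{A change of rings}\label{sec:homology}

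Let $P\to A$, $x\mapsto\bar x$, be a homomorphism of algebras over a lattice $W$. For a summand $U\subset W$, let $D(U)$ be the corresponding summand of the bar construction $B(k,P,A)$. In degree $i$ it is spanned by the words
$$[x_1|\dots|x_i]a,\qquad x_j\in P(U_j),\quad a\in A(U_0),$$
where $U=U_1\oplus\dots\oplus U_i\oplus U_0$ and only $U_0$ may be zero. The next lemma is a truncated form of a phenomenon studied by Levin \cite{Levin} for local rings.

\begin{lem}\label{levin}
Suppose that $P$ and $A$ are $g$-Koszul and that $\CZ(P;U)\to\CZ(A;U)$ is onto whenever $\rk U\le g$. Then $H_qD(U)=0$ for all $U$ and all $q<\min\{\rk U,g\}$.
\end{lem}

For the proof we use the differential graded algebra
$$E=B(k,P,A)\otimes_AB(A,A,k),$$
whose words are $[x_1|\dots|x_i]a[a_1|\dots|a_j]$. Its product is the shuffle product; this is where commutativity is needed. The words with $j=0$ form the subalgebra $D$. Since $B(A,A,k)$ resolves $k$, the projection $E(U)\to B(P;U)$ is a quasi-isomorphism. The chain map
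$$\Delta[x_1|\dots|x_l]=\sum_{i=0}^l[x_1|\dots|x_i]\,1\,[\bar x_{i+1}|\dots|\bar x_l]$$
is a section of this projection, and so it is a quasi-isomorphism too.

Filter $E(U)$ by the total rank $\rho$ of the letters $a_1,\dots,a_j$. The differential does not increase $\rho$. The bottom step is $D(U)$, and the graded pieces are
\begin{equation}\label{eq:graded}
\bigoplus_{U=U'\oplus U'',\ \rk U''=\rho}D(U')\otimes B(A;U'').
\end{equation}

\begin{proof}[Proof of Lemma \ref{levin}]
We argue by induction on $r=\rk U$. Let $q<\min\{r,g\}$. Then $H_qE(U)=H_qB(P;U)=0$, so it suffices to prove that
\begin{equation}\label{eq:onto}
H_{q+1}E(U)\to H_{q+1}\big(E(U)/D(U)\big)
\end{equation}
is onto. For $\rho\ge1$, the complex \eqref{eq:graded} has no homology below degree
$$\min\{r-\rho,g\}+\min\{\rho,g+1\}\ge\min\{r,g+1\}.$$
Hence the target of \eqref{eq:onto} is zero if $q+1<r$.

The remaining case is $q+1=r\le g$. Let $z$ be a nonzero cycle of $E(U)/D(U)$ of the top degree $r$. Its leading term is a cycle of top degree in \eqref{eq:graded} for some $\rho\ge1$. It is thus a sum of tensors $x\otimes y$, with $x$ a cycle of top degree in $D(U')$ and $y\in\CZ(A;U'')$. Since $\rk U''\le g$, we can lift each $y$ to some $\tilde y\in\CZ(P;U'')$. The product $x\cdot\Delta\tilde y$ is a cycle of $E(U)$ with leading term $x\otimes y$. Subtracting these products from $z$ lowers $\rho$. After at most $r$ such steps we have written $z$ as the image of a cycle of $E(U)$.
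\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The inductive step, whose proof we postpone to Section \ref{sec:line}, is the following.

\begin{prop}\label{step}
Assume condition (2) of Theorem \ref{equivalence}, and assume that the algebras of all slabs in lattices of rank less than $n$ are $g$-Koszul. Let $V$ have rank $n$, and let $S$ and $S'=S\cup\{L\}$, with $L\notin S$, be slabs for the same linear form on $V$. Then
$$Q(V)=B(\St^{S'};V)\big/B(\St^S;V)$$
has no homology below degree $\min\{n,g+1\}$.
\end{prop}

\begin{proof}[Proof that (2) implies (3) in Theorem \ref{equivalence}]
We use induction on the rank $n$, there being nothing to prove for $n=0$. Let $S$ be a slab for $F$ in a lattice $V$ of rank $n\ge1$. If $F=0$ then $S$ consists of all lines and is a slab for every linear form, so we may suppose that $F\neq0$. The proper summands of $V$ are covered by the induction hypothesis. It remains to show that $B(\St^S;V)$ has no homology below degree $\min\{n,g+1\}$.

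Every decomposition of $V$ has a factor on which $F$ does not vanish. Hence $B(\St^{S_0};V)=0$ by Lemma \ref{bottom}. Well-order $S\setminus S_0$ so that the height is non-decreasing. The union of $S_0$ with any initial segment is a slab. By Proposition \ref{step}, the required vanishing passes from each such slab to its successor. An element of a Steinberg module has only finitely many nonzero residues, so at a limit ordinal the bar complex is the union of the earlier ones. Transfinite induction completes the proof.
\end{proof}

Together with Lemma \ref{onetwo}, this shows that $\St$ is $g$-Koszul if the generation conjecture holds in ranks at most $g$. Corollary \ref{kor} now follows from Theorem \ref{mpw} and Proposition \ref{retract}.

\begin{named}{Theorem \ref{main}}
If the generation conjecture holds, with integral coefficients, in all ranks $m<n$, then $\CB_n$ is $(2n-4)$-connected.
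\end{named}

\begin{proof}
We may assume $n\ge2$. By Corollary \ref{kor} with $g=n-1$, the reduced integral homology of $T^2_m$ vanishes in degrees at most $2m-4$ for all $m\le n$. In view of the Hurewicz theorem and Theorem \ref{mpw}, we only need $T^2_m$ to be simply connected for $m\ge3$. For $m\ge4$ it is even $m$-connected \cite[Theorem D]{MPP}.

Let $m=3$. The simplices whose two flags together form a flag make up a subcomplex which contains all vertices and deformation retracts to the Tits building $T$. Each edge of $T^2_3$ lies in the join of two copies of the apartment of a basis of $\BZ^3$. This join is a $3$-sphere meeting the subcomplex in a connected set. Hence $\pi_1(T)$ maps onto $\pi_1(T^2_3)$. Since the Farey graph is connected, every loop in $T$ is homotopic to one passing alternately through lines and planes, each plane being the direct sum of its two neighbors. The complex of partial frames of $\BZ^3$ is simply connected \cite{Maazen,CP}. Such a loop is therefore a product of conjugates of apartments of bases, and each of these bounds in the corresponding join.
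\end{proof}

\section{Adding a line}\label{sec:line}

Here we prove Proposition \ref{step}. Unimodularity enters only through the following standard consequence of the integrality argument of Hoffman and Kruskal \cite{HK}.

\begin{lem}\label{rounding}
Let $\tau$ be a unimodular system in a lattice $U$, and let $f:U\to\BR$ be linear. There is a linear map $\phi:U\to\BZ$ with $|f(u)-\phi(u)|<1$ for all $u\in\tau$.
\end{lem}
\begin{proof}
The linear maps $\phi:U\to\BR$ with $\lfloor f(u)\rfloor\le\phi(u)\le\lceil f(u)\rceil$ for all $u\in\tau$ form a compact polytope containing $f$. All of them satisfy the required inequalities. A vertex of this polytope takes integer values on a rational basis contained in $\tau$, and hence on $U$.
\end{proof}

Fix slabs $S$ and $S'=S\cup\{L\}$ for $F:V\to\BZ$, with $L\notin S$. Write $L=\BZ w$ with $N=F(w)>0$. Then $S$ contains every line of height less than $N$. Set
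$$R=\St^S,\qquad R'=\St^{S'},\qquad W=V/L.$$
Clearly $R(U)=R'(U)$ if $U$ does not contain $L$.

\begin{lem}\label{residue}
If $L\subset U$, then $\D_L$ induces an isomorphism $R'(U)/R(U)\simeq\St(U/L)$.
\end{lem}
\begin{proof}
By definition $R(U)$ is the kernel of $\D_L$ on $R'(U)$. Represent an apartment of $U/L$ by primitive vectors, and lift them to vectors $u_2,\dots,u_r\in U$ with $0\le F(u_j)<N$. Then $[w,u_2,\dots,u_r]$ belongs to $R'(U)$ and has the given apartment as its residue.
\end{proof}

A {\em lift} of a summand $U\subset W$ is a subgroup $\tilde U\subset V$ which projects isomorphically onto $U$. It is a summand of $V$ of rank less than $\rk V$. Define
$$P(U)=\bigoplus_{\tilde U\text{ a lift of }U}R(\tilde U).$$
A lift of $U\oplus U'$ is the same as a pair of lifts of $U$ and $U'$. Thus $P$ is an algebra over $W$, and
\begin{equation}\label{eq:lifts}
B(P;U)=\bigoplus_{\tilde U\text{ a lift of }U}B(R;\tilde U).
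\end{equation}
The projections $\tilde U\to U$ give a homomorphism $P\to\St$ of algebras over $W$. Let $D$ be the complex associated to it in Section \ref{sec:homology}.

\begin{lem}\label{lifting}
Every cycle in $\CZ(U)$ supported on a unimodular system is in the image of $\CZ(P;U)$.
\end{lem}
\begin{proof}
Let $z$ be supported on the unimodular system $\tau$. Choose a linear section $s_0:U\to V$ of the projection, and apply Lemma \ref{rounding} to $f=\frac1NF\circ s_0$. The section $s(u)=s_0(u)-\phi(u)w$ satisfies $|F(s(u))|<N$ for all $u\in\tau$. So all the lines in the cycle $s_*z\in\CZ(s(U))$ belong to $S$. Since $B(R;s(U))$ is a subcomplex of $B(\St;s(U))$, we get $s_*z\in\CZ(R;s(U))$. By \eqref{eq:lifts} this is a preimage of $z$.
\end{proof}

We can now describe $Q(V)$. At most one factor of a decomposition of $V$ contains $L$. By Lemma \ref{residue}, the complex $Q(V)$ is therefore spanned by the words
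$$[x_1|\dots|x_i|a|y_1|\dots|y_j],$$
where the letters $x$ and $y$ belong to $R$, and $a\in\St(U_0/L)$ for the factor $U_0$ containing $L$. By \eqref{eq:derivation}, multiplying $a$ by an adjacent letter means, up to sign, multiplying it by the image of that letter modulo $L$.

Consider the words with $j=0$ on a summand $V_1\supset L$. To give a decomposition of $V_1$ whose last factor contains $L$ is to give a decomposition of $V_1/L$, with last factor possibly zero, together with lifts of all the other factors. Hence these words form the complex $\Sigma D(V_1/L)$, where $\Sigma$ raises degrees by one. Now filter $Q(V)$ by the total rank $\rho$ of the letters $y_1,\dots,y_j$. The bottom step is $\Sigma D(W)$, and the graded pieces are
\begin{equation}\label{eq:Q}
\bigoplus_{V=V_1\oplus V_2,\ L\subset V_1,\ \rk V_2=\rho}\Sigma D(V_1/L)\otimes B(R;V_2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{step}]
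The algebra $\St$ is $g$-Koszul over $W$, since $W$ has rank $n-1$. By \eqref{eq:lifts} and the hypothesis on slabs of smaller rank, $P$ is $g$-Koszul as well. Condition (2) and Lemma \ref{lifting} show that $\CZ(P;U)\to\CZ(U)$ is onto if $\rk U\le g$. Lemma \ref{levin} thus applies, and $\Sigma D(V_1/L)$ has no homology below degree $\min\{\rk V_1,g+1\}$. As $\rk V_2<n$, the complex $B(R;V_2)$ has none below degree $\min\{\rk V_2,g+1\}$. The sum of these two numbers is at least $\min\{n,g+1\}$. The claim follows from \eqref{eq:Q}.
\end{proof}

\section{Heights one and two}\label{sec:converse}

It remains to recover the generation conjecture from condition (3). One line of height two will be enough. We first determine the cycles of top degree that use only heights zero and one.

\begin{lem}\label{heightone}
If $F$ does not vanish on $U$, then $\CZ(\St^{S_1};U)$ is spanned by classes $I(e_1,\dots,e_m)$ of bases of $U$ and by products of cycles of smaller rank.
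\end{lem}
\begin{proof}
Let $U'$ be a summand of $U$ on which $F$ is nonzero. Every line $L\subset U'$ of height one is complementary to $U'\cap\ker F$. By \eqref{eq:derivation} and Lemma \ref{bottom} we have
$$\St^{S_1}(U')=\bigoplus_{L\subset U'\text{ of height one}}[L]\cdot\St(U'\cap\ker F).$$
Give these modules weight one, and give weight zero to the modules of summands of $\ker F$. In the associated graded algebra, the product of two elements of weight one is zero. So this algebra is the tensor product, taken over decompositions, of $\St^{S_0}$ and the algebra $\Lambda$ spanned by $1$ and the lines of height one, in which all products of lines vanish. The bar differential of $\Lambda$ is zero.

Filter $B(\St^{S_1};U)$ by total weight. The shuffle map from a tensor product of bar complexes to the bar complex of the tensor product is a quasi-isomorphism \cite[Chapter X]{MacLane}. Hence the leading term of any cycle of top degree is a sum of products
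$$y\cdot[w_1|\dots|w_j],\qquad y\in\CZ(U''),\quad U''\subset\ker F,\quad F(w_i)=1,$$
where $U=U''\oplus\BZ w_1\oplus\dots\oplus\BZ w_j$. Necessarily $j\ge1$. The differences $w_i-w_l$ have height zero, so \eqref{eq:I} shows that $I(w_j,\dots,w_1)$ is a cycle for $\St^{S_1}$ with leading term $(-1)^j[w_1|\dots|w_j]$. Subtracting the cycles $(-1)^jy\cdot I(w_j,\dots,w_1)$ lowers the weight, and the lemma follows by induction on the weight.
\end{proof}

\begin{proof}[Proof that (3) implies (1) in Theorem \ref{equivalence}]
We prove the generation conjecture in rank $m\le g$ by induction, the case $m=1$ being trivial. Let $V=\BZ^{m+1}$, let $F:V\to\BZ$ be onto, and let $L$ be a line of height two. We use the notation of Section \ref{sec:line} with $S=S_1$ and $S'=S_1\cup\{L\}$. The lattice $W$ has rank $m$.

By the induction hypothesis and Lemmas \ref{onetwo} and \ref{lifting}, we may apply Lemma \ref{levin} with $m-1$ in place of $g$. It shows that $D(U)$ has homology only in its top degree for every proper summand $U\subset W$, and that $H_qD(W)=0$ for $q<m-1$.

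We claim that $H_{m-1}D(W)=0$ as well. By (3), the complexes $B(R;V)$ and $B(R';V)$ have no homology below degree $m+1$. Thus $H_mQ(V)=0$, and it suffices to show that every cycle of degree $m+1$ in $Q(V)/\Sigma D(W)$ lifts to a cycle of $Q(V)$. Its leading term in \eqref{eq:Q} is a sum of tensors $x\otimes y$ of cycles of top degree. The shuffle product makes $Q$ a module over the bar complex of $R$, and $x\cdot y$ is a cycle of $Q(V)$ with leading term $x\otimes y$. Subtracting such cycles repeatedly, as in the proof of Lemma \ref{levin}, proves the claim.

Now consider the complex $E(W)$ associated to $P\to\St$. By the above and by (3), all its graded pieces \eqref{eq:graded} have homology only in degree $m$. The top piece is $B(\St;W)$, and the kernel of the projection onto it has no homology in degree $m-1$. Therefore $H_mE(W)\to\CZ(W)$ is onto. Composing with the quasi-isomorphism $\Delta$ and using \eqref{eq:lifts}, we see that
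$$\bigoplus_{\tilde W\text{ a lift of }W}\CZ(\St^{S_1};\tilde W)\to\CZ(W)$$
is onto. Since $F$ is onto and $L$ has height two, $F$ does not vanish on any lift $\tilde W$. Lemma \ref{heightone} now gives the generation conjecture for $W\simeq\BZ^m$.
\end{proof}

\end{document}
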